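\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mF}{\mathbb F}
\newcommand{\mE}{\mathbb E}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcQ}{\mathcal Q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\title{Relative rank and bias in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lampert and Ziegler proved that a polynomial of degree $\le d$ which is biased on the zero set of a regular tower has small rank relative to that tower, provided that the characteristic exceeds $d$. We determine exactly over which finite fields this is true: it holds over $\mF_{p^f}$ if and only if $f=1$ or $d\le p^{\lceil f/2\rceil}$. In particular it holds over $\mF_2$ in every degree, and over every field with at least $d^2$ elements. Throughout this range the bounds are polynomial. They depend neither on the field nor on the height of the tower, and the exponent is doubly exponential in a power of $d$, which answers a question of Lampert and Ziegler. Their point count and their robust Nullstellensatz extend to the same range.
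\end{abstract}

\maketitle

\section{Introduction}

Schmidt \cite{S} measured the complexity of a form by the number of reducible forms needed to express it. Lampert and Ziegler \cite{LZ} introduced a version of this quantity modulo an ideal, and related it to exponential sums over varieties. We study this relation when the characteristic is small.

Let $\mF=\mF_q$, where $q=p^f$. A \emph{polynomial} in $x=(x_1,\ldots,x_n)$ is a function $\mF^n\to\mF$, always written with all exponents less than $q$. We write $[P]_e$ for its homogeneous part of degree $e$, and $\tilde P$ for its homogeneous part of top degree. Top parts multiply as in the graded ring
\[
\mcB(x)=\mF[x_1,\ldots,x_n]/(x_1^q,\ldots,x_n^q),
\]
whose homogeneous elements we call \emph{forms}. In degrees less than $q$ this is the usual polynomial ring.

\begin{definition}[Relative rank]
Let $\mcQ=(Q_1,\ldots,Q_m)$ be polynomials and let $P$ be a non-constant polynomial. Then $\rk_\mcQ(P)$ is the least $r$ for which there is an identity
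\[
\tilde P=\sum_{k=1}^r g_kh_k+\sum_{i=1}^m R_i\tilde Q_i
\]
in $\mcB(x)$, with $g_k,h_k$ forms of positive degree. It is $\infty$ if there is no such identity, which can only happen when $\deg P=1$. Constants have rank $0$. For empty $\mcQ$ we get the \emph{Schmidt rank} $\rk(P)$.
\end{definition}

\begin{definition}[Relative bias]
Fix a non-trivial additive character $\chi$ of $\mF$. For non-empty $X\subset\mF^n$ put $\bias_X(P)=|\mE_{x\in X}\chi(P(x))|$. We omit $X$ when $X=\mF^n$, and write $Z(\mcQ)$ for the common zero set of $\mcQ$.
\end{definition}

Green and Tao \cite{GT} showed that a biased polynomial of degree $d<p$ has bounded rank, and Bhowmick and Lovett \cite{BL} made the bound independent of the field. Polynomial bounds are due to Mili\'cevi\'c \cite{Mi} and Janzer \cite{J}. After work of Cohen and Moshkovitz \cite{CM} and of Moshkovitz and Zhu \cite{MZ}, a linear bound was recently obtained by Chen and Ye \cite{CY}. These quantitative results concern multilinear forms, and pass to polynomials by polarization when $p>d$. Over prime fields with $p\le d$, Kaufman and Lovett \cite{KL} showed that a biased polynomial is a function of boundedly many polynomials of lower degree. Decompositions into products were found in degrees at most $5$ in \cite{HS,H}.

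The main theorem of \cite{LZ} says that, for $p>d$, bias on $Z(\mcQ)$ implies a bound on $\rk_\mcQ(P)$ which is \emph{independent of the number of equations}, provided that $\mcQ$ is regular. Lampert \cite{La} reached the boundary case $d=p$ for several related statements. Both papers rely on the fact that the derivatives of a regular collection are again regular, and this fails in small characteristic. For example, over $\mF_2$ the elementary symmetric polynomial $S_4$ has unbounded rank as $n\to\infty$, while its polarization is a sum of three products \cite{GT,LMS}.

We give a different argument, in which $\mcQ$ is never differentiated. Here is a special case of the result.

\begin{theorem}
Suppose that $f=1$ or $d\le p^{\lceil f/2\rceil}$. There are $A,B$, depending only on $d$, with the following property. Let $\mcQ$ consist of $m$ polynomials of a common degree $\le d$, such that every non-trivial linear combination of their top parts has rank $>A(m+s)^B$. If $\deg P\le d$ and $\bias_{Z(\mcQ)}(P)\ge q^{-s}$, then
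\[
\rk_\mcQ(P)\le A(1+s)^B.
\]
For every other pair $(q,d)$ no bound of any kind holds.
\end{theorem}

\section{Main theorem}

We first recall the notion of regularity from \cite{LZ}.

\begin{definition}
\begin{enumerate}
\item A \textbf{tower} of \textbf{height} $h$ is a list $\mcQ=(\mcQ_1,\ldots,\mcQ_h)$ of \textbf{layers}, where $\mcQ_j$ consists of $m_j$ polynomials of a common degree. Its \textbf{degree} is the largest of these degrees.
\item The tower is $(A,B,s)$\textbf{-regular} if, for each $j$, every non-trivial linear combination of the top parts of $\mcQ_j$ has rank $>A(m_j+\ldots+m_h+s)^B$ relative to $\mcQ_1\cup\ldots\cup\mcQ_{j-1}$.
\end{enumerate}
\end{definition}

Call the pair $(q,d)$ \emph{admissible} if $f=1$ or $d\le p^{\lceil f/2\rceil}$. Equivalently,
\begin{equation}\label{adm}
\max(p^i,p^{f-i})\ge d\qquad\text{for all }0<i<f.
\end{equation}

\begin{theorem}[Relative bias implies low relative rank]\label{main}
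For every $d$ there are constants $B=2^{2^{O(d^4)}}$ and $A=4^B$ such that the following holds whenever $(q,d)$ is admissible. Let $s\ge0$, and let $\mcQ$ be an $(A,B,s)$-regular tower on $\mF_q^n$, of degree $\le d$ and of any height, with $m$ members. Then
\begin{enumerate}
\item $\left|q^{m-n}|Z(\mcQ)|-1\right|\le q^{-s}$, and
\item every $P$ of degree $\le d$ with $\bias_{Z(\mcQ)}(P)\ge q^{-s}$ satisfies $\rk_\mcQ(P)\le A(1+s)^B$.
\end{enumerate}
\end{theorem}

In \cite{LZ} this is proved for $p>d$, with recursively defined constants that also depend on the height. It is asked there whether the constants can be bounded by a fixed number of iterated exponentials. Theorem \ref{main} shows that they can. The range of fields cannot be enlarged, even for the empty tower.

\begin{claim}[The range is exact]
If $(q,d)$ is not admissible, there are polynomials over $\mF_q$ of degree $\le d$, with bias $1$ and arbitrarily large rank.
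\end{claim}

\begin{proof}
Let $i=\lceil f/2\rceil$ and $P=\sum_{k=1}^n\big(x_k^{p^i}y_k-x_ky_k^{p^{f-i}}\big)$. Its degree $p^i+1$ is at most $d$ and less than $q$. The two monomials in each summand are Frobenius conjugate, so $\Tr_{\mF_q/\mF_p}P=0$. Hence a non-zero multiple of $P$ has bias $1$. A sum of $r$ products has a singular locus of codimension $\le 2r$ over $\overline\mF$. Since $\partial\tilde P/\partial y_k=x_k^{p^i}$, we get $\rk(P)\ge n/2$.
\end{proof}

The robust Nullstellensatz of \cite{LZ} extends as well.

\begin{theorem}[Robust Nullstellensatz]\label{null}
There are $A(d),B(d)$ such that the following holds for admissible $(q,d)$. Let $\mcQ$ be an $(A,B,1)$-regular tower of degree $\le d$, with members $Q_1,\ldots,Q_m$. If $\deg P\le d$ and $P$ is non-zero on a proportion less than $2^{-d(d+1)}$ of $Z(\mcQ)$, then $P=\sum R_iQ_i$ with $\deg R_i+\deg Q_i\le\deg P$.
\end{theorem}

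When $p>d$, inserting \cite{CY} in our proof makes the conclusion of Theorem \ref{main} linear in $s$; see Section \ref{proof-sec}. For $p\le d$ we obtain only polynomial bounds, and we leave the following open.

\smallskip
\textbf{Question:} Can one take $B=1$ for all admissible pairs, with a suitable $A(d)$?
\smallskip

Apart from standard algebra, Theorems \ref{main} and \ref{null} rely on one external result. The \emph{partition rank} of a multilinear form is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary non-empty sets of arguments.

\begin{theorem}[Mili\'cevi\'c \cite{Mi}]\label{mil}
Over any finite field $\mF_q$, a multilinear form of order $k\ge2$ and bias $\ge q^{-s}$ has partition rank at most $(2+s)^C$, where $C=2^{2^{O(k^2)}}$.
\end{theorem}

Here is an outline of the proof. Sections \ref{sym-sec} and \ref{abs-sec} treat the empty tower, for forms that depend on parameters. The forms which polarization fails to detect turn out to be divided powers, and we show by a dimension count that those of large rank are not biased. Section \ref{lower-sec} is the heart of the paper. There we show that a crude bound $N$ on the relative rank of a biased polynomial improves to a bound independent of $N$, if the tower is regular at scale $N$. The idea is to put the polynomial in a regular ideal and to replace the non-linear generators by new variables, which lowers its degree. The linear generators are treated as parameters. In Section \ref{proof-sec} we reach the required scale by discarding the top of the tower. Section \ref{null-sec} contains the Nullstellensatz.

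\section{Some preliminary lemmas}

From now on $(q,d)$ is admissible and $s,N$ are positive integers. After rescaling $P$ we may assume that $\chi(a)=\exp(2\pi i\Tr(a)/p)$.

A \emph{bound} is a non-decreasing integer valued function $\rho$, depending only on $d$, with $t\le\rho(t)\le(2+t)^{C(d)}$. We write $\poly(s)$ for the value at $s$ of some bound. Within proofs, \emph{low rank} means rank $\le\poly(s)$, \emph{biased} means of bias $\ge q^{-\poly(s)}$, and \emph{many} means a proportion $\ge q^{-\poly(s)}$. These expressions never hide a dependence on $N$, $m$ or $n$. Every iteration in which they occur has $d^{O(1)}$ steps.

\subsection{Regularization}
It is convenient to forget the layers.

\begin{definition}
Let $\Phi$ be a bound. A sequence $\mcQ=(Q_1,\ldots,Q_m)$ is \textbf{$(\Phi,t)$-regular} if
\[
\rk_{Q_{i+1},\ldots,Q_m}(Q_i)>\Phi(i+t)\qquad\text{for all }i.
\]
\end{definition}

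Regularity depends only on the top parts. It is preserved by passing to a subsequence and by adding unused variables. If $N$ linear forms are independent modulo the $\tilde Q_i$, then fixing their values lowers each of the ranks above by at most $N$. We will prove the following by induction on $d$.

\begin{theorem}[Main theorem for sequences $(d)$]\label{seq}
There are bounds $\rho,\Phi$ such that every $(\Phi,s)$-regular sequence $\mcQ$ of $m$ polynomials of degree $\le d$ on $\mF^n$ satisfies
\begin{enumerate}
\item $\left|q^{m-n}|Z(\mcQ)|-1\right|\le q^{-s}$, and
\item if $\deg P\le d$ and $\bias_{Z(\mcQ)}(P)\ge q^{-s}$, then $\rk_\mcQ(P)\le\rho(s)$.
\end{enumerate}
\end{theorem}

The next lemma is the regularization procedure of \cite{LZ,La}, in our notation.

\begin{lemma}[Regularization]\label{reg}
Let $\Phi$ be a bound and $\mcQ$ any sequence. Any $N$ forms with degrees in $[1,e]$, where $e\le d$, lie in an ideal $(\mcG,\tilde\mcQ)$ with the following properties. The sequence $\mcG$ consists of at most $\poly(N)$ forms, their degrees are non-increasing and lie in $[1,e]$, and $\rk_{\mcG_{>i},\mcQ}(G_i)>\Phi(i+N)$ for all $i$.
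\end{lemma}

\begin{proof}
Put $n_e=N$ and $n_{j-1}=n_j(1+\Phi(n_j+N))$. Start with the given forms, ordered by degree. If some $G_i$ of degree $j$ has $\rk_{\mcG_{>i},\mcQ}(G_i)\le\Phi(n_j+N)$, replace it by one factor from each product in its decomposition. The ideal does not shrink, and the process stops because the new forms have smaller degree. By downward induction on $j$, at most $n_j$ forms of degree $\ge j$ ever appear. So at the end $i\le n_{\deg G_i}$ for all $i$, and there are at most $n_1$ forms.
\end{proof}

\subsection{Digits}
Let $\mcO(x)$ be the ring of all polynomials in $x$. Write the exponents of a monomial in base $p$, and let $\tau_j$ be the sum of their digits in position $j$. We call $\tau=(\tau_0,\ldots,\tau_{f-1})$ the \emph{type} of the monomial and $\sum\tau_j$ its \emph{length}. Its degree is $\sum\tau_jp^j$. It is \emph{primitive} if $\tau_0\neq0$. The length of a polynomial is the largest length of its monomials. Over a prime field, type, length and degree all mean the same thing.

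Writing $x_{ij}$ for $x_i^{p^j}$ identifies the monomials with the monomial basis of
\[
\mcC(x)=\mF[x_{ij}:i\le n,\ 0\le j<f]/(x_{ij}^p),
\]
a ring which is graded by type. If adding the exponents of two monomials involves no carry, their products in $\mcO(x)$, $\mcB(x)$ and $\mcC(x)$ agree. Otherwise the product is zero in $\mcC(x)$, and in the other two rings it is zero or has length less than the sum of the lengths. The map $P\mapsto P^p$ on $\mcO(x)$ shifts types cyclically. It induces a ring automorphism $\sigma$ of $\mcC(x)$.

To \emph{normalize} a polynomial, delete its constant term and repeatedly replace each non-primitive term $cx^{p\alpha}$ by $c^{1/p}x^\alpha$. This preserves its bias on every set, and increases neither its degree nor its length.

Let $L$ be the largest integer with $L<f$ and $p^L\le d$, and put $D=dp^L\le d^2$.

\subsection{Families}
For a form $F$ of degree $e\ge1$, possibly zero, put
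\[
\cor_\mcQ(F)=\max\{\bias_{Z(\mcQ)}(F+R):\deg R<e\}.
\]

\begin{definition}
\begin{enumerate}
\item A \textbf{family} of degree $e\ge1$ in $x$, with \textbf{parameters} $z$, is an element $F\in\mcB_e(x)\otimes\mcO(z)$ of degree $\le D$ in $z$. Its value at $z$ is a form $F_z$, and we put $\cor_\mcQ(F)=\mE_z\cor_\mcQ(F_z)$.
\item The length of a family is its length in $z$. If it is at most $b\le D$, then $[F]^b\in\mcB_e(x)\otimes\mcC(z)$ denotes the sum of the terms of length $b$.
\item An element of either tensor product is \textbf{inseparable} if none of its monomials is primitive in $x$. Equivalently, its coefficients are $p$-th powers in $\mcB(x)$.
\item For $T\in\mcB_e(x)\otimes\mcC(z)$, let $\rk^*_\mcQ(T)$ be the least $r$ such that
\begin{equation}\label{dec}
T=\sum_{k=1}^rg_kh_k+\sum_iR_i\tilde Q_i+I,
\end{equation}
where $I$ is inseparable, and each $g_k,h_k$ is non-constant, homogeneous in $x$ and of a single type in $z$. We always order the factors so that $h_k$ has positive degree in $x$.
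\end{enumerate}
\end{definition}

An inseparable form has rank at most $1$. So without parameters $\rk_\mcQ\le\rk^*_\mcQ+1$.

We will meet further gradings of the monomials for which the $\tilde Q_i$ are homogeneous. To \emph{split} a decomposition is to expand all its factors into homogeneous components, and to discard the terms whose degree does not occur on the left hand side. For our gradings this multiplies the number of products by at most $2^{d^{O(1)}}$. Decompositions are always split by degree in $x$ and by type in $z$.

\begin{lemma}[Removing products]\label{sub}
\begin{enumerate}
\item For any functions $P,g_1,h_1,\ldots,g_r,h_r$ on $X$ there are $\lambda_k,\mu_k\in\mF$ with
\[
\bias_X\Big(P-\sum_k(g_k-\lambda_k)(h_k-\mu_k)\Big)\ge q^{-r}\bias_X(P).
\]
\item For forms $F,F'$ of the same degree, $\cor_\mcQ(F-F')\ge q^{-\rk_\mcQ(F')}\cor_\mcQ(F)$. In particular $\cor_\mcQ(F)\ge q^{-\rk_\mcQ(F)}$ when $Z(\mcQ)\ne\emptyset$.
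\item Let $F$ be a family of degree $e$. Let $g_k,h_k,R_i,I\in\mcB(x)\otimes\mcO(z)$ be homogeneous in $x$, with $h_k$ of positive degree, $I$ inseparable, and $g_kh_k$, $R_i\tilde Q_i$, $I$ of degree $e$. There are $\lambda_k\in\mF$, which are zero unless $g_k$ has degree $0$ in $x$, such that
\begin{equation}\label{lift}
E=\sum_{k=1}^r(g_k-\lambda_k)h_k+\sum_iR_i\tilde Q_i+I
\end{equation}
satisfies $\cor_\mcQ(F-E)\ge q^{-r-1}\cor_\mcQ(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), average over the constants, using $\mE_{\lambda,\mu}\chi(-(g-\lambda)(h-\mu))=q^{-1}$. Part (2) follows, because $\sum R_iQ_i$ vanishes on $Z(\mcQ)$. For (3), suppose that $r'$ of the $g_k$ have degree $0$ in $x$. One of their joint level sets carries a share at least $q^{-r'}$ of $\sum_z\cor_\mcQ(F_z)$. Let the $\lambda_k$ be their values there. On this level set $\rk_\mcQ(E_z)\le r-r'+1$, so (2) applies.
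\end{proof}

If the data in (3) come from a decomposition \eqref{dec} of $[F]^b$, then $E$ is a family of length $\le b$ and $[E]^b=[F]^b$. Thus subtracting $E$ lowers the length.

\section{Symmetric tensors}\label{sym-sec}

In this section $\mcC=\mF[y_1,\ldots,y_n]/(y_i^p)$ with its usual grading, and $V=\mF^n$. The rank of a homogeneous element of $\mcC$ is the least number of products of homogeneous elements of positive degree that sum to it.

A \emph{tensor} of order $e$ is a multilinear form on $V^e$. Let $\Gamma_e$ be the space of symmetric ones. For $g\in\Gamma_j$ and $h\in\Gamma_{j'}$ define
\[
(gh)(v)=\sum_{|S|=j}g(v_S)h(v_{S^c}),\qquad
\gamma_k(g)(v)=\sum_{\{S_1,\ldots,S_k\}}g(v_{S_1})\cdots g(v_{S_k}),
\]
where the second sum is over the unordered partitions of $[jk]$ into blocks of size $j$. These operations make $\Gamma=\bigoplus\Gamma_e$ the divided power algebra on the $y_i$; compare their use in \cite{TZ}. It has the basis $\prod_i\gamma_{\alpha_i}(y_i)$, and
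\[
\gamma_k(g+h)=\sum_i\gamma_i(g)\gamma_{k-i}(h),\qquad
\gamma_i(g)\gamma_k(g)=\tbinom{i+k}{i}\gamma_{i+k}(g),\qquad
\gamma_k(gh)=g^k\gamma_k(h).
\]
If $k,k'$ are powers of $p$, then $\gamma_k(\gamma_{k'}(g))$ is $\gamma_{kk'}(g)$ times a non-zero constant.

The basis elements with all $\alpha_i<p$ span a subalgebra, which we identify with $\mcC$. The others span an ideal that is stable under $\gamma_k$ for $k\ge1$. This gives a ring retraction $\pi:\Gamma\to\mcC$. By the formulas above, $\gamma_k(\mcC_j)\subset\mcC$ for $j\ge2$. Hence $\pi(\gamma_k(g))=\gamma_k(\pi(g))$ whenever $g$ has order at least $2$.

\begin{proposition}[Low partition rank implies low rank up to a divided power]\label{sym}
Let $e\ge2$, and let $T\in\mcC_e$ have partition rank at most $r$. Then $T-\gamma_p(g)$ has rank at most $(2+r)^{e^{O(e^2)}}$ in $\mcC$, where either $g=0$, or $e/p$ is an integer $\ge2$ and $g\in\mcC_{e/p}$.
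\end{proposition}

The proof obtains the factors by fixing some of the arguments of $T$, an idea used in \cite{BDE,Ka}. A \emph{system} of order $j$ is a list $M=(M_1,\ldots,M_j)$, where $M_i$ is a space of tensors of order $i$ which is stable under permuting the arguments. Its \emph{size} is $\sum\dim M_i$. An \emph{$M$-product} is a tensor $\prod_lg_l(v_{S_l})$, where the blocks $S_l$ partition the arguments and $g_l\in M_{|S_l|}$. Let $\langle M\rangle$ be the span of the $M$-products of all orders, including the constants.

\begin{lemma}\label{peel}
Let $2\le j<e$ and $1\le k\le e/j$, and let $M$ be a system of order $j$ and size $r$. Suppose $T\in\Gamma_e$ is a sum of $M$-products, each with at most $k$ blocks of size $j$. Then there are $g_1,\ldots,g_t\in\Gamma_j$ with $t\le r$, tensors $a_\alpha\in\Gamma_{e-jk}$, and a system $M'$ of order $j$ and size at most $(2+r)^{e^{O(1)}}$, such that
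\begin{equation}\label{rem}
T-\sum_{|\alpha|=k}a_\alpha\,\gamma_{\alpha_1}(g_1)\cdots\gamma_{\alpha_t}(g_t)
\end{equation}
is a sum of $M'$-products, each with at most $k-1$ blocks of size $j$.
\end{lemma}

\begin{proof}
The part of $\langle M\rangle$ of order $\le e$ has dimension at most $(2+r)^{e^{O(1)}}$. So there is a set $U\subset V$, of size obeying a bound of the same shape, such that these tensors are determined by their values on tuples from $U$. For $i<j$, let $M'_i$ be spanned by the tensors of order $i$ obtained from members of $M$ by fixing zero or more arguments in $U$. Put $M'_j=M_j$. Let $\Delta$ be the span of the $M'$-products of order $j$ with at least two blocks, and put $\bar M=(M_j+\Delta)/\Delta$.

Let $T'\in\langle M\rangle$ have order $\le e$, and let $S$ be an ordered set of $j$ of its arguments. Write $T'$ as a sum of $M$-products, and collect those that have $S$ as a block. This gives an element $\partial_ST'\in\bar M\otimes\langle M\rangle$. If the arguments outside $S$ are fixed at a tuple $u$ from $U$, all the other products fall into $\Delta$, since each of their blocks meets $S$ in fewer than $j$ elements. Therefore
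\begin{equation}\label{contr}
(\partial_ST')(u)=T'(\,\cdot\,,u)\bmod\Delta .
\end{equation}
By the choice of $U$, it follows that $\partial_ST'$ does not depend on how $T'$ was written.

For disjoint ordered sets $S_1,\ldots,S_k$ of size $j$, apply these operators in turn to $T$. We get a well defined element $\Theta\in\bar M^{\otimes k}\otimes\langle M_1,\ldots,M_{j-1}\rangle$, which collects the products having all the $S_l$ as blocks. Permuting the arguments in an expression for $T$ gives another expression for $T$. Hence $\Theta$ does not depend on the choice of the $S_l$. It is also invariant under permuting the $k$ factors $\bar M$, and under permuting the remaining $e-jk$ arguments.

Let $W\subset\bar M$ be spanned by the classes of the symmetric tensors $T(\,\cdot\,,u)$ in \eqref{contr}. Choose $g_1,\ldots,g_t$ among these tensors so that their classes form a basis of $W$. By \eqref{contr} the first factor of $\Theta$ lies in $W$, and by symmetry so do the other $k-1$. Thus
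\[
\Theta=\sum_{i_1,\ldots,i_k}g_{i_1}\otimes\cdots\otimes g_{i_k}\otimes a_\alpha ,
\]
where $a_\alpha$ is symmetric and depends only on the multiset $\alpha=\{i_1,\ldots,i_k\}$.

Now expand \eqref{rem} into products. For each set $\{S_1,\ldots,S_k\}$, the products with these blocks add up to an element of $(M_j+\Delta)^{\otimes k}\otimes\langle M_1,\ldots,M_{j-1}\rangle$ whose image modulo $\Delta$ is $\Theta-\Theta=0$. Such an element is a sum of products with at least one factor in $\Delta$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
We have $T\in\langle M\rangle$ for a system of order $e-1$ and size at most $2e!\,r$. Apply Lemma \ref{peel} repeatedly, first lowering $k$ and then $j$. The remainder \eqref{rem} is always symmetric. After at most $e^2$ steps it lies in $\langle M_1\rangle$, for a space $M_1$ of linear forms. Each term subtracted along the way is either a product of two elements of $\Gamma$ of positive order, or a multiple of some $\gamma_k(g)$ with $k\ge2$ and $g$ of order $\ge2$. The number of these terms and $\dim M_1$ are at most $(2+r)^{e^{O(e^2)}}$.

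Restrict to the common kernel $V_0$ of $M_1$, where the remainder vanishes, and apply the retraction $\pi$ of $V_0$. We get an expression of the same kind for $T|_{V_0}$, with all the tensors in $\mcC$. Pull it back along a projection $V\to V_0$. The result differs from $T$ by an element of rank at most $\dim M_1$.

If $k$ is not a power of $p$, then $p\nmid\binom ki$ for some $0<i<k$, so $\gamma_k(g)$ is a product. If $k$ is a power of $p$, then any multiple of $\gamma_k(g)$ has the form $\gamma_p(g')$, since $\mF$ is perfect. Finally, $\gamma_p(g')+\gamma_p(g'')-\gamma_p(g'+g'')$ is a sum of $p-1<e$ products. So these terms can be merged into one.
\end{proof}

\section{The empty tower}\label{abs-sec}

The aim of this section is the following statement.

\begin{proposition}[Biased families have low rank]\label{abs}
Let $F$ be a family of degree $e\le d$ and length $\le b$. If $\cor(F)\ge q^{-s}$, then $\rk^*([F]^b)\le\poly(s)$.
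\end{proposition}

We use the standard consequence of the Cauchy--Schwarz inequality that, if $\deg P\le e$, the multilinear form obtained by taking $e$ differences of $P$ has bias at least $\bias(P)^{2^e}$.

\begin{proof}[Proof when $p>d$]
Here $D=d$, and length equals degree. Take $e$ differences in $x$ for each $z$, average over $z$, and then take $b$ differences in $z$. We obtain a multilinear form of order $e+b$ and bias at least $q^{-2^{e+b}s}$. On the diagonal it equals $e!\,b!\,[F]^b$. It is zero if $e+b=1$, and otherwise Theorem \ref{mil} applies.
\end{proof}

For the rest of the section we assume $p\le d$.

\subsection{An algebraic substitute for bias}
Let $\mcC$ be as in Section \ref{sym-sec}, and let $T\in\mcC$ have no constant term. Then $T^p=0$. Define
\[
\nu(T)=1-p\,\frac{\dim T^{p-1}\mcC}{\dim\mcC}.
\]
This is the share of $\dim\mcC$ taken up by the Jordan blocks of size less than $p$, for multiplication by $T$. It does not change under extension of the field.

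\begin{lemma}\label{nu}
Over $\overline\mF$ the following hold.
\begin{enumerate}
\item Each set $\{T:\nu(T)\ge\varepsilon\}$ is Zariski closed.
\item $\nu(\phi^*T)\ge\nu(T)$ for every linear substitution $\phi$.
\item If $T,T'$ involve disjoint sets of variables, then $\nu(T+T')\le\nu(T)\nu(T')$.
\item If $g,h$ have no constant term, then $\nu(T+gh)\ge p^{-2}\nu(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (1) is an upper bound on the rank of a matrix. Automorphisms of $\mcC$ and unused variables do not affect $\nu$. So for (2) it suffices to consider setting some variables to zero. This is a limit of rescalings, and (1) applies. Part (3) holds because the tensor product of a free module with any module is free, over the Hopf algebra $\overline\mF[t]/(t^p)$.

For (4), adjoin two variables $w,w'$. The subspace $w^{p-1}\mcC$ is a direct summand for multiplication by $T+ww'$, as one sees from the grading $\deg_w-\deg_{w'}$. On it $ww'$ acts as zero. So $\nu(T+ww')\ge p^{-2}\nu(T)$. Now apply the automorphism $w\mapsto w+g$, $w'\mapsto w'+h$, and set $w=w'=0$.
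\end{proof}

\begin{proposition}\label{nu-rank}
If $T\in\mcC_e$ with $1\le e\le2d^2$ and $\nu(T)\ge p^{-s}$, then $T$ has rank at most $\poly(s)$.
\end{proposition}

\begin{proof}
A non-zero linear form has $\nu=0$, so assume $e\ge2$. We prove the assertion for $T=\gamma_k(g)$, where $g\in\mcC_j$, $j\ge2$ and $k\ge1$ is a power of $p$, by induction on $j$. The case $k=1$ is the proposition.

\textbf{Step 1: an example with small $\nu$.} Let $\mcH$ be the span of $\gamma_0,\ldots,\gamma_{kp-1}$ in the divided power algebra on one variable. It is a local Hopf algebra with socle spanned by $\gamma_{kp-1}$, and it is free over $\mF[\gamma_k]/(\gamma_k^p)$. Any $h\in\mcC_j$ makes $\mcC$ an $\mcH$-module, via $\gamma_i\mapsto\gamma_i(h)$. Sums in disjoint variables correspond to tensor products of modules.

Let $h$ be a sum of $kp-1$ squarefree monomials of degree $j$ in disjoint variables. There are at most $2d^3$ variables in all, and their product occurs in $\gamma_{kp-1}(h)$ with coefficient $1$. So $1$ generates a free submodule. This is a direct summand, because $\mcH$ is self-injective. Let $h_0$ be the sum of $t$ copies of $h$ in disjoint variables. Tensoring with a free module gives a free module, so $\nu(\gamma_k(h_0))\le(1-p^{-2d^3})^t$. Thus there is $h_0$ in $N\le2^{d^{O(1)}}s$ variables with $\nu(\gamma_k(h_0))<p^{-s}$.

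\textbf{Step 2: $g$ has low partition rank.} This step is a variant of the universality argument of \cite{KZ}. Let $\mcC'=\mF[t_1,\ldots,t_N]/(t_i^p)$. For $\phi=(w_1,\ldots,w_N)\in V^N$, let $\phi^*:\mcC\to\mcC'$ be the substitution $y=\sum t_iw_i$. By Lemma \ref{nu}, over $\overline\mF$ the image of $\phi\mapsto\phi^*g$ lies in the closed set $\{h:\nu(\gamma_k(h))\ge p^{-s}\}$, which omits $h_0$. So the differential of this map is nowhere onto $\mcC'_j$.

The image of the differential contains $t_i\,\phi^*(\partial_vg)$ for all $i$ and all $v\in V$, where $\partial_v$ is the directional derivative. Hence, for every $\phi\in V^N$, the linear map $v\mapsto\phi^*(\partial_vg)$ is not onto $\mcC'_{j-1}$. By the pigeonhole principle, a single non-zero functional $\mu$ on $\mcC'_{j-1}$ annihilates its image for a proportion at least $q^{-N^{j-1}}$ of all $\phi$. The polynomial
\[
H(\phi,v)=\mu(\phi^*\partial_vg)=\sum_{|\alpha|=j-1,\ \alpha_i<p}\frac{\mu(t^\alpha)}{\alpha!}\,g(w^\alpha,v)
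\]
therefore has bias at least $q^{-N^{j-1}}$. Here $g$ is viewed as a tensor, and $w^\alpha$ is the tuple in which $w_i$ appears $\alpha_i$ times. By Theorem \ref{mil}, the $j$-th difference of $H$ has low partition rank.

Choose $\alpha$ with $\mu(t^\alpha)\ne0$. Restrict $\alpha_i$ arguments of this multilinear form to the $i$-th copy of $V$, for each $i$, and restrict the last argument to the copy containing $v$. The result is $\mu(t^\alpha)g$. So $g$ has low partition rank.

\textbf{Step 3.} By Proposition \ref{sym}, $g=\gamma_p(g')+\sum_{i\le r}a_ib_i$ with $r\le\poly(s)$. Then $T-\gamma_k(\gamma_p(g'))$ lies in the ideal $(a_1,\ldots,a_r)$ of $\mcC$, so it has rank at most $r$. If $g'=0$ we are done. Otherwise $\gamma_k(\gamma_p(g'))$ is a non-zero constant times $\gamma_{kp}(g')$, and $\nu(\gamma_{kp}(g'))\ge p^{-s-2r}$ by Lemma \ref{nu}(4). The inductive hypothesis applies to $g'$.
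\end{proof}

\subsection{From bias to $\nu$}
The next lemma starts with a dimension count in the spirit of Smolensky \cite{Sm}.

\begin{lemma}\label{digit}
Let $K(x,z)$ have degree $\le d$ in $x$, and degree $\le D$ and length $b$ in $z$. Suppose that all its monomials are primitive in $x$ and have length $k$ in $x$. Let $R(x,z)$ be any polynomial of length $<k$ in $x$. If $\bias(K+R)\ge q^{-s}$, then the part $T$ of $K$ of length $b$ in $z$ has rank at most $\poly(s)$ in $\mcC(x,z)$.
\end{lemma}

\begin{proof}
Filter $\mcO(x,z)$ lexicographically, first by length in $x$ and then by length in $z$. The associated graded ring is $\mcC(x,z)$. The $\mF_p$-valued function $H=\Tr(K+R)$ has leading part $T^*=\sum_{i<f}\sigma^iT$.

We claim that $T$ is the sum of those terms of $T^*$ whose $x$-part is primitive and of degree $\le d$. Indeed, suppose a type $\tau$ and its shift by $0<i<f$ are both primitive. Then $\tau$ has non-zero entries in positions $0$ and $f-i$, and its shift has them in positions $0$ and $i$. By \eqref{adm}, one of the two has degree greater than $d$.

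For $c\in\mF_p$, multiplication by $1-(H-c)^{p-1}$ on $\mcO(x,z)$ has rank $|H^{-1}(c)|$. The rank of a filtered map is at least that of the associated graded map, which here is multiplication by $-(T^*)^{p-1}$. So $H$ takes each value with probability at least $(1-\nu(T^*))/p$. It follows that
\[
\nu(T^*)\ge\bias(K+R)\ge p^{-fs}.
\]

It remains to remove the dependence on $f$. If $f<2D$, put $T_0=T^*$. Otherwise consider the windows $[2Da,2Da+D)$ for $0\le a<\lfloor f/2D\rfloor$. Set to zero every variable whose digit position is in no window. The element $T$ involves only positions in $[0,D)$, so the positions of each $\sigma^iT$ meet at most one window. Thus $T^*$ becomes $\sum_a\sigma^{2Da}T_0$, where $T_0$ is its restriction to the first window. This is a sum in disjoint variables, so Lemma \ref{nu} gives $\nu(T_0)^{\lfloor f/2D\rfloor}\ge p^{-fs}$.

In both cases $\nu(T_0)\ge p^{-4Ds}$, so $T_0$ has low rank by Proposition \ref{nu-rank}. Splitting by type and using the claim, we find that $T$ has low rank.
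\end{proof}

\begin{proof}[Proof of Proposition \ref{abs} when $p\le d$]
By Lemma \ref{sub}(3) we may discard the inseparable part of $F$. Suppose that what remains is non-zero. Let $k$ be its length in $x$, let $K$ be its part of length $k$ in $x$, and let $b'\le b$ be the length of $K$ in $z$.

We first show that $K_z$ has low rank in $\mcC(x)$ for many $z$. For many $z$ there is a normalized $R$ of degree $<e$ such that $F_z+R$ is biased. Suppose that $R$ has length $>k$. By Lemma \ref{digit}, without parameters, its longest part is a sum of $\poly(s)$ products in $\mcC(x)$. After splitting by type, these products have degree $<e$. Remove them by Lemma \ref{sub}(1) and normalize again. This lowers the length of $R$ and keeps its degree below $e$. So we may assume that $R$ has length $\le k$. By Lemma \ref{digit}, the part of $F_z+R$ of length $k$ has low rank in $\mcC(x)$. Keeping only the types of degree $e$ gives the assertion.

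For these $z$, Lemma \ref{sub}(1), applied to the zero function, gives $R_z$ of length $<k$ such that $K_z+R_z$ is biased. For the other $z$ take $R_z=0$. Add a constant to each $R_z$ so that the real part of $\mE_x\chi(K_z+R_z)$ is at least half its absolute value. Then $K_z(x)+R_z(x)$ is a biased function of $(x,z)$.

By Lemma \ref{digit}, the part of $K$ of length $b'$ in $z$ is a sum of $\poly(s)$ products in $\mcC(x,z)$. Split them by type in $x$ and in $z$, and subtract the corresponding family \eqref{lift} from $F$. This lowers the pair $(k,b')$ lexicographically. It keeps the length at most $b$, keeps $\cor(F)\ge q^{-\poly(s)}$, and changes $[F]^b$ by at most $\poly(s)$ products. After at most $d(D+1)$ repetitions of the whole argument we reach $F=0$.
\end{proof}

\section{Lowering the degree}\label{lower-sec}

In this section $d\ge2$, we assume Theorem \ref{seq}$(d-1)$, and \emph{all sequences have degree at most $d-1$}. We prove the following proposition, whose point is that the conclusion does not involve $N$.

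\begin{proposition}[Improving a crude bound $(a,c)$]\label{improve}
Let $a,c\ge0$ with $1\le a+c\le d$. There are bounds $\rho,\Phi$ such that the following holds. Let $s\le N$, let $\mcQ$ be a $(\Phi,N)$-regular sequence in the variables $x$, and let $u,z$ be tuples of at most $N$ further variables each. Let $F$ be a family in $(x,u)$ with parameters $z$, of length $\le b$, which is homogeneous of degree $a$ in $x$ and of degree $c$ in $u$. If $a=d$, assume also that there are no parameters and that $\rk_\mcQ(F)\le N$. Then
\[
\cor_\mcQ(F)\ge q^{-s}\quad\Longrightarrow\quad\rk^*_\mcQ([F]^b)\le\rho(s).
\]
\end{proposition}

We need two lemmas. Each says that a form in an ideal which correlates with a polynomial of lower degree has a leading term of low rank.

\begin{lemma}[Non-linear generators]\label{nonlin}
There are bounds $\rho,\Phi$ such that the following holds. Let $(\mcG,\mcQ)$ be a $(\Phi,s)$-regular sequence in $x$, where the $G_i$ are forms of degree $\ge2$. Give each $x_i$ weight $1$, and take new variables $w_i$ of weight $\deg G_i$. Let $F\in\mcB(x,w)$ be homogeneous of weight $e\le d$, and of degree at most $e'$, where $1\le e'<e$. If $\cor_\mcQ(F(x,\mcG))\ge q^{-s}$, then $\rk_{\mcG,\mcQ}([F]_{e'})\le\rho(s)$.
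\end{lemma}

\begin{proof}
Let $Y=\{(x,w):\mcQ(x)=0,\ \mcG(x)=w\}$. As $\deg G_i\ge2$, the sequence $(\mcG-w,\mcQ)$ has the same top parts as $(\mcG,\mcQ)$. So Theorem \ref{seq}$(d-1)$ applies to it. By hypothesis there is a polynomial $H(x,w)$ of degree $<e$ such that
\begin{equation}\label{inv}
H\text{ is biased on }Y,\quad\text{and all monomials of }H-F\text{ have weight}<e.
\end{equation}
Suppose $k=\deg H>e'$. Theorem \ref{seq}$(d-1)$ gives
\[
[H]_k=\sum_{l\le\poly(s)}g_lh_l+\sum_iR_i\tilde Q_i+\sum_iR'_iG_i .
\]
After splitting by weight, every term has weight $<e$. Subtract from $H$ the polynomial
\[
\sum_l(g_l-\lambda_l)(h_l-\mu_l)+\sum_iR_iQ_i+\sum_iR'_i(G_i-w_i),
\]
with the constants from Lemma \ref{sub}(1). This preserves \eqref{inv} and lowers the degree.

So we may assume that $\deg H\le e'$. By Theorem \ref{seq}$(d-1)$ once more, $[H]_{e'}$ has low rank relative to $(\mcG,\mcQ)$. So does its component of weight $e$, which is $[F]_{e'}$.
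\end{proof}

\begin{lemma}[Linear generators]\label{lin}
Let $1\le j\le e\le d$, and assume Proposition \ref{improve}$(k,0)$ for $1\le k<e$. There are bounds $\rho,\Phi$ such that the following holds. Let $s\le N$, and let $\mcQ$ be a sequence in $(x,z)$, where $z$ consists of at most $N$ variables. Suppose that the forms $Q^0_i=\tilde Q_i(x,0)$ make up a $(\Phi,N)$-regular sequence $\mcQ^0$. Let $F\in(z)^j$ be a form of degree $e$, and let $F^{(j)}$ be its part of degree $j$ in $z$. If $\cor_\mcQ(F)\ge q^{-s}$, then $\rk_{\mcQ^0}(F^{(j)})\le\rho(s)$.
\end{lemma}

\begin{proof}
Consider polynomials $P(x,z)$ of degree $\le e$ such that
\begin{enumerate}
\item[(i)] $P$ is biased on $X=Z(\mcQ)$, and
\item[(ii)] $[P]_e\in(z)^j$, and $[P]_e^{(j)}-F^{(j)}$ has low rank relative to $\mcQ^0$.
\end{enumerate}
One exists by hypothesis. Normalizing preserves both properties, since it only deletes monomials from $[P]_e$ and changes $[P]^{(j)}_e$ by a $p$-th power. We will modify $P$ until it does not involve $x$.

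Each fiber $X_z$ is defined by a sequence with top parts $\mcQ^0$. By Theorem \ref{seq}$(d-1)$ the fibers have a common size up to factors $1\pm q^{-t}$, where we may take $t$ to be any prescribed $\poly(s)$. So once $P$ depends only on $z$, property (i) shows that it is biased as a function of $z$. Then $[P]_e$ has low rank by Proposition \ref{abs}, and (ii) finishes the proof.

\textbf{Taking roots.} The \emph{level} of a term involving $x$ is the largest $i$ such that $p^i$ divides all its $x$-exponents. It is at most $L$. Let $P^\flat$ be obtained from $P$ by deleting the terms that do not involve $x$, and replacing each term of level $i$ by its $p^i$-th root as a function. Over a prime field all levels are $0$. In general the monomials of $P^\flat$ are primitive in $x$, and $P^\flat$ has degree $\le D$ in the variables $\zeta=z^{1/p^L}$. The polynomials $P$ and $P^\flat$ have the same bias on each $X_z$. Normalizing $P$ does not change $P^\flat$.

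Let $P$ be normalized. Then the $\zeta$-type of a term of $P^\flat$ determines the level it came from. Indeed, suppose that terms of levels $i>i'$ give the same type. The $z$-part of the first is primitive, because $i\ge1$. So the $z$-part of the second has a non-zero digit in position $f-(i-i')$. The degrees of the two terms then exceed $p^{i-i'}$ and $p^{f-(i-i')}$ respectively, contrary to \eqref{adm}. In particular no cancellation occurs in forming $P^\flat$, and $P^\flat=0$ only if $P$ does not involve $x$.

\textbf{The modification.} Suppose $P^\flat\ne0$, and let $k$ be its degree in $x$. Then $1\le k<e$, by (ii). Regard its part $K$ of degree $k$ in $x$ as a family with parameters $\zeta$, and let $b$ be the length of $K$. For many $z$, the polynomial $P^\flat$ is biased on $X_z$. For these, $K_\zeta$ has low rank relative to $\mcQ^0$ by Theorem \ref{seq}$(d-1)$. Hence $\cor_{\mcQ^0}(K)\ge q^{-\poly(s)}$ by Lemma \ref{sub}(2). By Proposition \ref{improve}$(k,0)$, each non-zero component of $[K]^b$ of a given $\zeta$-type $\tau$ can be written as
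\[
K_\tau=\sum_{l\le\poly(s)}g_lh_l+\sum_lR_lQ^0_l+I_\tau ,
\]
with $I_\tau$ inseparable. Let $i$ be the level belonging to $\tau$, and consider the polynomial
\[
E_\tau=\sum_l(g_l-\lambda_l)(h_l-\mu_l)+\sum_lR_lQ_l .
\]
Subtract $E_\tau^{p^i}$ from $P$, for each $\tau$. By Lemma \ref{sub}(1), applied to $g_l^{p^i}$ and $h_l^{p^i}$, the constants can be chosen so that (i) is preserved.

To check (ii), note that $K_\tau^{p^i}$ is a sum of terms of $P$. These have degree $kp^i$ in $x$ and a common type in $z$, say of degree $\delta$. The $z$-types of $g_l^{p^i}$ and $h_l^{p^i}$ add up to this type, and $R_l^{p^i}$ has this type. So $\deg E_\tau^{p^i}\le kp^i+\delta\le e$. If $kp^i+\delta=e$, then $\delta\ge j$ by (ii), and
\[
[E_\tau^{p^i}]_e=\sum_lg_l^{p^i}h_l^{p^i}+\sum_lR_l^{p^i}\tilde Q_l^{p^i}\in(z)^\delta .
\]
The part of this form of degree $j$ in $z$ is zero if $\delta>j$. If $\delta=j$, it is the same expression with $Q^0_l$ in place of $\tilde Q_l$. So (ii) is preserved.

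Finally, $Q_l-Q^0_l$ has smaller degree in $x$ than $Q_l^0$. So $P^\flat-\sum_\tau E_\tau$ has degree $\le k$ in $x$. Its part of degree $k$ has length $\le b$, and the terms of length $b$ in that part add up to the inseparable element $\sum_\tau I_\tau$. The new $P^\flat$ is $(P^\flat-\sum_\tau E_\tau)^\flat$, and taking roots lowers the $x$-degree of inseparable terms. Thus the pair $(k,b)$ has decreased lexicographically. After at most $d(D+1)$ steps, normalizing before each one, we have $P^\flat=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{improve}]
We use induction on $e=a+c$ and, for fixed $e$, on $a$. If $a=0$, then fixing $x$ shows that $\cor(F)\ge\cor_\mcQ(F)$, and Proposition \ref{abs} applies. Assume $a\ge1$.

Expand $F$ in monomials in $u$ and $z$. The coefficients lie in the ideal generated by $\tilde\mcQ$ and at most $(N+1)^{d+D}$ forms in $x$ with degrees in $[1,d-1]$. For $a<d$ take the coefficients themselves, and for $a=d$ use the additional hypothesis. Regularize these forms by Lemma \ref{reg}. We get non-linear forms $\mcG$, followed by linear forms $\ell$ that are independent modulo $\tilde\mcQ$. Let $N_1\le\poly(N)$ be their total number.

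Choose coordinates $x=(y,\ell)$. We may assume that $\mcG$ depends only on $y$. Put $\mcQ^0=\tilde\mcQ|_{\ell=0}$. Subtracting multiples of the $\tilde Q_i$, we may also assume that $F\in(\mcG,\ell)$.

The bounds are chosen in the following order. The bound used in Lemma \ref{reg} is taken large enough for Lemma \ref{nonlin} and for the cases $(e',0)$ with $e'<e$, at scale $N+\poly(s)$. This determines the bound on $N_1$. Then $\Phi$ is taken so large that the whole sequence $(\mcG,\mcQ^0)$ has that regularity, and that $\mcQ^0$ is regular enough for Lemma \ref{lin} and for the cases $(a-j,c+j)$, at scale $N+N_1+\poly(s)$.

We now modify $F$ a bounded number of times, until it is zero. Each modification keeps $\cor_\mcQ(F)\ge q^{-\poly(s)}$ and keeps the length at most $b$. It changes $[F]^b$ by an element with $\rk^*_\mcQ\le\poly(s)$. This will prove the proposition.

\textbf{The first stage} brings $F$ into the ideal $(\ell)$. Take new variables $w_i$ of weight $\deg G_i$, and write $F=H|_{w=\mcG}$ with $H\in\mcB(y,\ell,u,w)\otimes\mcO(z)$. We can choose $H$ homogeneous of weight $a$ in $(y,\ell,w)$ and of degree $c$ in $u$, and of degree $\le D$ and length $\le b$ in $z$. Since $F\in(\mcG,\ell)$, we can also arrange that $H|_{\ell=0}$ has degree less than $e$ in $(y,u,w)$.

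Suppose $H|_{\ell=0}\ne0$. Let $e'<e$ be its degree in $(y,u,w)$, let $K$ be its part of degree $e'$, and let $b'\le b$ be the length of $K$. For many $z$, some polynomial with part $F_z$ in degree $e$, and no higher part, is biased on $Z(\mcQ)$. It is then biased on the intersection of $Z(\mcQ)$ with some level set of $\ell$. Apply Lemma \ref{nonlin} on that level set, in the variables $(y,u)$. It shows that $K_z$ has low rank relative to $(\mcG,\mcQ^0)$. Hence $\cor_{\mcG,\mcQ^0}(K)\ge q^{-\poly(s)}$.

Now apply the case $(e',0)$, with all of $(y,u,w)$ in the role of $x$. Only the number of parameters $z$ matters here, not the number of variables $w$. We get
\[
[K]^{b'}=\sum_{k\le\poly(s)}g_kh_k+\sum_iR_iQ^0_i+\sum_iR'_iG_i+I .
\]
Split this by weight and by degree in $u$, and subtract
\[
\sum_k(g_k-\lambda_k)h_k+\sum_iR_i\tilde Q_i+\sum_iR'_i(G_i-w_i)+I
\]
from $H$. On substituting $w=\mcG$, the third sum vanishes and $I$ stays inseparable. So $F$ changes by a family of the form \eqref{lift}, and we choose the $\lambda_k$ by Lemma \ref{sub}(3). The properties of $H$ are preserved, and $(e',b')$ decreases lexicographically. After at most $d(D+1)$ steps $H|_{\ell=0}=0$, so that $F\in(\ell)$.

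\textbf{The second stage} removes the powers of $(\ell)$ one at a time. Suppose $F\ne0$, and let $j\in[1,a]$ be maximal with $F\in(\ell)^j$. Let $K$ be the part of $F$ of degree $j$ in $\ell$, and let $b'\le b$ be its length. Apply Lemma \ref{lin} to $F_z$, with $(y,u)$ and $\ell$ as the two groups of variables. It shows that $K_z$ has low rank relative to $\mcQ^0$ for many $z$. Hence $\cor_{\mcQ^0}(K)\ge q^{-\poly(s)}$.

The sequence $\mcQ^0$ involves only $y$. So the case $(a-j,c+j)$ applies, with $y$ in the role of $x$ and $(u,\ell)$ in the role of $u$. It gives
\[
[K]^{b'}=\sum_{k\le\poly(s)}g_kh_k+\sum_iR_iQ^0_i+I .
\]
Split this by the degrees in $y$, $\ell$ and $u$. Subtract from $F$ the corresponding family \eqref{lift}, in which $\tilde Q_i$ replaces $Q_i^0$. Since $\tilde Q_i-Q^0_i\in(\ell)$, we still have $F\in(\ell)^j$. Either $b'$ decreases or $j$ increases. After at most $d(D+1)$ steps $F=0$.
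\end{proof}

\section{Completing the induction}\label{proof-sec}

Theorem \ref{seq}$(1)$ is linear algebra. The $\tilde Q_i$ are independent linear forms, and an affine function with non-zero bias on $Z(\mcQ)$ is constant there. Let $d\ge2$ and assume Theorem \ref{seq}$(d-1)$. We first treat sequences of lower degree. For these the regularity assumption need not depend on $s$.

\begin{lemma}[Sequences of lower degree]\label{lowdeg}
There are bounds $\rho_1,\Phi_1$ such that the following holds for all $s$. If $\mcQ$ is $(\Phi_1,1)$-regular of degree $\le d-1$, and $F$ is a form of degree $d$ with $\cor_\mcQ(F)\ge q^{-s}$, then $\rk_\mcQ(F)\le\rho_1(s)$.
\end{lemma}

\begin{proof}
Let $\rho_0,\Phi_0$ be the bounds of Proposition \ref{improve}$(d,0)$. Put $\rho_1(s)=\rho_0(3s)+1$. Choose $\Phi_1$ with $\Phi_1(t)\ge\Phi_0(t+\rho_1(t))$, and so large that Theorem \ref{seq}$(d-1)$ applies to $\mcQ$ with error $q^{-2}$.

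Suppose that $r=\rk_\mcQ(F)>\rho_1(s)$. The rank $r$ is finite, and the hypothesis remains true when $s$ increases. So we may assume that $\rho_1(s)<r\le\rho_1(s+1)$.

Let $\mcQ'$ be obtained by deleting the first $s$ members of $\mcQ$, or all of them if there are fewer. Put $N=\rho_1(s+1)+s\ge3s$. Then $\mcQ'$ is $(\Phi_0,N)$-regular. The deleted members have degree $<d$, so $\rk_{\mcQ'}(F)\le r+s\le N$.

By Theorem \ref{seq}$(d-1)$ we have $|Z(\mcQ)|\ge q^{-s-1}|Z(\mcQ')|$. For any $P$,
\[
\sum_{x\in Z(\mcQ)}\chi(P(x))=\mE_\lambda\sum_{x\in Z(\mcQ')}\chi\Big(P(x)+\sum_{i\le s}\lambda_iQ_i(x)\Big).
\]
Hence $\cor_{\mcQ'}(F)\ge q^{-2s-1}\ge q^{-3s}$. Proposition \ref{improve}$(d,0)$ now gives $r\le\rk_{\mcQ'}(F)\le\rho_1(s)$, a contradiction.
\end{proof}

As in \cite{LZ}, the members of top degree are removed by Fourier expansion. We remove them all at once.

\begin{proof}[Proof of Theorem \ref{seq}$(d)$]
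Let $J=\{i:\deg Q_i=d\}$, and let $\mcQ^-$ consist of the other members. Choose $\Phi$ with $\Phi(t)\ge t+2\rho_1(6t)$. Choose it also so large that Lemma \ref{lowdeg} applies to $\mcQ^-$, and that Theorem \ref{seq}$(d-1)$ applies to $\mcQ^-$ with $3s$ in place of $s$. If $0\ne\mu\in\mF^J$ and $j$ is the first index with $\mu_j\ne0$, then
\begin{equation}\label{sep}
\rk_{\mcQ^-}\Big(\sum_{i\in J}\mu_i\tilde Q_i\Big)\ge\rk_{\mcQ_{>j}}(Q_j)-j>2\rho_1(6(j+s)).
\end{equation}

For $P$ of degree $\le d$ and $\lambda\in\mF^J$, put
\[
\beta(\lambda)=\mE_{x\in Z(\mcQ^-)}\chi\Big(P(x)+\sum_{i\in J}\lambda_iQ_i(x)\Big),\qquad
\Lambda_t=\{\lambda:|\beta(\lambda)|\ge q^{-t}\}.
\]
Then
\begin{equation}\label{four}
\sum_{x\in Z(\mcQ)}\chi(P(x))=q^{-|J|}\,|Z(\mcQ^-)|\sum_\lambda\beta(\lambda).
\end{equation}
By Lemma \ref{lowdeg},
\begin{equation}\label{lam}
\rk_{\mcQ^-}\Big([P]_d+\sum_{i\in J}\lambda_i\tilde Q_i\Big)\le\rho_1(t)\qquad\text{for all }\lambda\in\Lambda_t .
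\end{equation}
Comparing with \eqref{sep}, we see that two distinct elements of $\Lambda_t$ differ at an index $j$ with $6(j+s)<t$. So $|\Lambda_t|\le q^{t/6}$ for all $t$, and $|\Lambda_{6s}|\le1$. Consequently
\[
\sum_{\lambda\notin\Lambda_{6s}}|\beta(\lambda)|\le\sum_{t>6s}q^{t/6}q^{1-t}\le q^{-3s}.
\]

For $P=0$ we have $\Lambda_{6s}=\{0\}$. So \eqref{four} gives $|Z(\mcQ)|=(1+\varepsilon)q^{-|J|}|Z(\mcQ^-)|$ with $|\varepsilon|\le q^{-3s}$. Together with the estimate for $|Z(\mcQ^-)|$, this proves (1).

Now suppose that $\bias_{Z(\mcQ)}(P)\ge q^{-s}$. By \eqref{four}, some $\lambda$ has
\[
|\beta(\lambda)|\ge q^{-s}(1-q^{-3s})-q^{-3s}\ge q^{-2s}.
\]
If $\deg P=d$, then \eqref{lam} gives $\rk_\mcQ(P)\le\rho_1(2s)$. If $\deg P<d$, then \eqref{sep} and \eqref{lam} force $\lambda=0$. In that case $P$ has bias at least $q^{-2s}$ on $Z(\mcQ^-)$, and Theorem \ref{seq}$(d-1)$ applies.
\end{proof}

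\begin{proof}[Proof of Theorem \ref{main}]
We first estimate the exponents. Theorem \ref{mil} and Proposition \ref{sym} are used only in orders $\le2d^2$. So the bound in Proposition \ref{abs} is at most $(2+t)^C$ with $\log C=2^{O(d^4)}$.

Over all degrees up to $d$, the induction in Sections \ref{lower-sec} and \ref{proof-sec} passes through $O(d^3)$ statements, if we count Lemma \ref{lin} once for each $e$. The bounds in each of them are formed from earlier bounds by $d^{O(1)}$ compositions, sums and products, with constants at most $2^{d^{O(1)}}$. So each statement multiplies $\log C$ by at most $d^{O(1)}$. As $d^{O(d^3)}\le2^{O(d^4)}$, Theorem \ref{seq} holds with $\rho(t)=\Phi(t)=(2+t)^B$ and $B=2^{2^{O(d^4)}}$.

Given a $(4^B,B,s)$-regular tower, list its members starting from the top layer, and put $s'=\lfloor s\rfloor+1$. If the $i$-th member lies in layer $j$, then $2+i+s'\le4(m_j+\ldots+m_h+s)$. So the sequence is $(\Phi,s')$-regular. Since $\rho(s')\le4^B(1+s)^B$, the theorem follows.
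\end{proof}

The regularization in Lemma \ref{reg} affects only the bounds $\Phi$. The bounds $\rho$ are built from that of Proposition \ref{abs} by composition and affine operations alone. When $p>d$, that bound is linear by \cite[Theorem 1.1]{CY}, which states that a multilinear form of order $k\ge2$ and bias $\ge q^{-s}$ has partition rank $O_k(s)$. In that case, for suitable $A(d)$ and $B(d)$ in the hypothesis, the conclusion becomes $\rk_\mcQ(P)=O_d(1+s)$.

\section{Nullstellensatz}\label{null-sec}

Let $I_e(\mcQ)$ be the space of sums $\sum R_iQ_i$ with $\deg R_i+\deg Q_i\le e$. Theorem \ref{null} follows from the next claim, on listing the tower as above.

\begin{claim}
For each $0\le e\le d$ there is a bound $\Phi_e$ with the following property. If $\mcQ$ is $(\Phi_e,1)$-regular of degree $\le d$, and $P\notin I_e(\mcQ)$ has degree $\le e$, then $P$ is non-zero on a proportion at least $2^{-e(d+1)}$ of $Z(\mcQ)$.
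\end{claim}

\begin{proof}
We use induction on $e$. The case $e=0$ holds because $Z(\mcQ)\ne\emptyset$. Let $e\ge1$. We may assume that $P$ is non-zero on at most a quarter of $Z(\mcQ)$, so that its bias is at least $1/2$. By Theorem \ref{seq}, $\rk_\mcQ([P]_e)=O_d(1)$.

By Lemma \ref{reg}, $[P]_e\in(\mcG,\tilde\mcQ)$ for a sequence $\mcG$ of $O_d(1)$ forms of positive degrees less than $e$. If $\Phi_e$ is large, we can take $(\mcG,\mcQ)$ regular enough for the inductive hypothesis, and for Theorem \ref{seq} with $s=2$. In particular, each set $Z(\mcG-c,\mcQ)$ has at least half the average size of these sets.

Take variables $w_i$ of weight $\deg G_i$. Then $P\equiv H(x,\mcG(x))$ modulo $I_e(\mcQ)$, for a polynomial $H(x,w)$ of weight $\le e$ and of degree $a<e$ in $x$. Every such $H$ is non-zero, since $P\notin I_e(\mcQ)$. Choose one with $a$ minimal, and let $\sum_\alpha H_\alpha(x)w^\alpha$ be its part of degree $a$ in $x$.

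Some $H_\alpha$ lies outside $(\mcG,\tilde\mcQ)$. Otherwise we could lower $a$ by subtracting multiples of the $Q_i$ and of the $G_i-w_i$ of weight $\le e$. A non-zero polynomial of degree $\le d$ is non-zero on a proportion at least $2^{-d}$ of all points. So for at least this proportion of the values $c$, the form $\sum_\alpha H_\alpha c^\alpha$ lies outside $(\mcG,\tilde\mcQ)$.

For such $c$ we have $H(\,\cdot\,,c)\notin I_a(\mcG-c,\mcQ)$, and $P=H(\,\cdot\,,c)$ on $Z(\mcG-c,\mcQ)$. By induction, $P$ is non-zero on a proportion at least $2^{-(e-1)(d+1)}$ of that set. Summing over $c$ proves the claim.
\end{proof}

\end{document}
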